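\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\E}{\operatorname{E}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\tilde{\rho}}
\newcommand{\nut}{\tilde{\nu}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact Asymptotics of Distributed Task Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least $\rho$-th moment of the list size in distributed task encoding is determined for any number of correlated memoryless sources and at all rates: its excess over one is found up to a factor that tends to one. In particular, the boundary of the rate region is settled. For arbitrary sources, a necessary and sufficient condition for achievability is given.
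\end{abstract}

\section{Introduction}

We sharpen the coding theorem of Bracher, Lapidoth, and Pfister \cite{BLP} for the distributed version of Bunte and Lapidoth's task-encoding problem \cite{BL}. A source emits $n$ symbols from the finite alphabet $\set X_1\times\dots\times\set X_m$. Encoder $i$ sees only the sequence $\bX_i\in\set X_i^n$ of the $i$-th components, to which it applies a function
\begin{equation}
f_i\colon\set X_i^n\to\{1,\dots,M_i\},\qquad M_i=\lfloor e^{nR_i}\rfloor. \label{eq:enc}
\end{equation}
The decoder lists every tuple of sequences that is mapped to the $m$ labels it receives. For $\bX=(\bX_1,\dots,\bX_m)$, this list has size
\begin{equation}
L(\bX)=\prod_{i=1}^m L_i(\bX_i),\qquad L_i(\bx_i)\triangleq\bigl|f_i^{-1}(f_i(\bx_i))\bigr|.
\end{equation}
Given $\rho>0$, we study the least excess of its $\rho$-th moment over one,
\begin{equation}
\eps_n\triangleq\min_{f_1,\dots,f_m}\E[L(\bX)^\rho]-1.
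\end{equation}
The rate tuple $(R_1,\dots,R_m)$ is achievable if $\eps_n\to0$. Throughout, $S$ denotes a nonempty subset of $\{1,\dots,m\}$, $R_S\triangleq\sum_{i\in S}R_i$, and $\rt\triangleq1/(1+\rho)$.

For $m=2$, it is shown in \cite[Theorem~1]{BLP} that the interior of the region
\begin{equation}
R_S\ge\limsup_{n\to\infty}\frac{\Lambda_S(P_{\bX})}{n}\quad\text{for all }S \label{eq:region}
\end{equation}
is achievable and that its complement is not. Here $\Lambda_{\{i\}}$ is the R\'enyi entropy $H_{\rt}(\bX_i)$, and $\Lambda_{\{1,2\}}$ is the sum of $H_{\rt}(\bX_1,\bX_2)$ and a dependence measure $K_{\rt}(\bX_1;\bX_2)$. That theorem decides neither what happens on the boundary nor how small $\eps_n$ is in the interior.

Our main result is Theorem~\ref{thm:exact}, which determines $\eps_n$ for every IID source $P$, every $m$, and all rates in the nontrivial range $0<R_i<\log|\set X_i|$. It states that
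\begin{equation}
\eps_n=(1+o(1))\,\Gamma\,e^{-n\Omega}\qquad\text{or}\qquad
\eps_n=(1+o(1))\,\Gamma_n\,n^{-(1+s)/2}\,e^{-n\Omega}, \label{eq:intro}
\end{equation}
with a single-letter criterion that tells the two cases apart. The exponent is
\begin{equation}
\Omega\triangleq\min_{T:\,H(T_i)\ge R_i\text{ for some }i}\Bigl\{D(T\|P)-\rho\sum_{i=1}^m\bigl(H(T_i)-R_i\bigr)^+\Bigr\}, \label{eq:Omega}
\end{equation}
where $T_i$ is the $i$-th marginal of the PMF $T$. The quantities $\Gamma$, $s$, and $\Gamma_n$ are given in Section~\ref{sec:exact}; the last is bounded away from zero and infinity, and it depends on $n$ only for lattice sources. The source may have zeros, and its components may have a common part.

It follows that, in this range, a rate tuple is achievable if and only if
\begin{equation}
R_S>\Lambda_S(P)\quad\text{for all }S. \label{eq:open}
\end{equation}
On the boundary, the least moment converges to a number that is at least two. It equals two if only one constraint is tight. Where several are tight, an encoder may have to divide its labels among them, and dependence between the sources then has a price: with two encoders and $\rho=1$, the limit at a corner is $4$ for independent sources but can be $5$ for identical ones.

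A second result concerns arbitrary sources. Theorem~\ref{thm:general} characterizes achievability by a condition that is both necessary and sufficient, and it contains \cite[Theorem~1]{BLP} and its extension to every $m$.

The closest earlier work is \cite{BLP}. Outside the region, the bounds in its proof give $\eps_n$ to within a constant factor for $m=2$; inside, they give an upper bound. From \cite{BLP} we borrow the idea of mixing auxiliary PMFs, and from \cite{BL} the construction of encoders from prescribed list sizes and the use of a type-based encoder. Later work on task encoding treats a single encoder \cite{Kumar,SakaiTan}, and the distributed guessing problem solved in \cite{Guessing} has a different rate region. The change of measure behind the second form in (\ref{eq:intro}) is that of Bahadur and Ranga Rao \cite{BR}, and a prefactor of the same order occurs in fixed-length source coding \cite{CL}.

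Section~\ref{sec:renyi} introduces $\Lambda_S$, and Section~\ref{sec:lists} describes the list sizes that an encoder can produce. Section~\ref{sec:general} treats arbitrary sources. Section~\ref{sec:dominant} analyzes the minimizers in (\ref{eq:Omega}), and Section~\ref{sec:exact} proves (\ref{eq:intro}). Section~\ref{sec:boundary} discusses the boundary and the questions that remain.

\section{R\'enyi's Information Measures}
\label{sec:renyi}

Logarithms are natural, and $0\cdot\infty=0$. The letter $C$ denotes positive constants that do not depend on $n$ and may change from line to line. For a PMF $P$ on a product of $m$ finite sets, let
\begin{equation}
\Lambda_S(P)\triangleq\frac1\rho\log\min_{(q_i)_{i\in S}}\sum_xP(x)\prod_{i\in S}q_i(x_i)^{-\rho}, \label{eq:Lambda}
\end{equation}
where each $q_i$ is a PMF. If $P_S$ is the marginal of $P$ on $S$ and $\hat P_S$ is the PMF proportional to $P_S^{\rt}$, then the definitions of the R\'enyi entropy and divergence give
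\begin{equation}
\Lambda_S(P)=H_{\rt}(P_S)+\min_{(q_i)}D_{1+\rho}\Bigl(\hat P_S\Big\|\prod_{i\in S}q_i\Bigr).
\end{equation}
The last term is zero for $|S|=1$ and equals $K_{\rt}$ for $|S|=2$ \cite{LP}. For general $S$, such minima were studied by Tomamichel and Hayashi \cite{TH}. The next lemma is essentially known from \cite{LP,TH}; we prove it in the form that we need. From now on, PMFs called $T$ or $T'$ vanish outside the support of $P$. Define
\begin{equation}
\varphi_S(T)\triangleq\rho\sum_{i\in S}H(T_i)-D(T\|P).
\end{equation}

\begin{lemma}
\label{lem:tilt}
The function $\varphi_S$ has a unique maximizer $T^S$, and $\varphi_S(T^S)=\rho\Lambda_S(P)$. The maximizer has the same support as $P$, on which
\begin{equation}
P(x)=e^{\rho\Lambda_S(P)}\,T^S(x)\prod_{i\in S}T_i^S(x_i)^\rho. \label{eq:fixed}
\end{equation}
Moreover, $\Lambda_S(P\times P')=\Lambda_S(P)+\Lambda_S(P')$.
\end{lemma}

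\begin{proof}
The entropies are concave, and $-D(\cdot\|P)$ is strictly concave with infinite inward slope on the boundary of the simplex. Hence the maximizer $T$ is unique and has the same support as $P$. The Lagrange condition reads $P=Z\,T\prod_{i\in S}T_i^\rho$ for some constant $Z$. Taking logarithms and averaging under $T$ shows that $\log Z=\varphi_S(T)$. For all PMFs $q_i$, Jensen's inequality gives
\begin{equation}
\sum_xP(x)\prod_{i\in S}q_i(x_i)^{-\rho}=Z\sum_xT(x)\prod_{i\in S}\Bigl(\frac{T_i(x_i)}{q_i(x_i)}\Bigr)^{\rho}\ge Z\exp\Bigl(\rho\sum_{i\in S}D(T_i\|q_i)\Bigr)\ge Z,
\end{equation}
with equality for $q_i=T_i$. Thus $\log Z=\rho\Lambda_S(P)$. The last display uses only the Lagrange condition, and this condition is preserved under products, with the constants multiplied. Additivity follows.
\end{proof}

\section{Attainable List Sizes}
\label{sec:lists}

Part (a) of the following lemma is \cite[Proposition~III.1]{BL}, and part (b) is a variant of \cite[Proposition~III.2]{BL}.

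\begin{lemma}
\label{lem:part}
For a function $f$ on a finite set $\set X$, write $L(x)=|f^{-1}(f(x))|$.
\begin{enumerate}
\item[(a)] If $f$ takes at most $M$ values, then $\sum_x1/L(x)\le M$.
\item[(b)] For every $\lambda\colon\set X\to\mathbb N\cup\{\infty\}$, some $f$ with $L\le\lambda$ takes at most $\sum_x1/\lambda(x)+\log|\set X|+2$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Each value of $f$ contributes exactly one to the sum in (a). For (b), replace $\lambda$ by $\min\{\lambda,|\set X|\}$, which raises $\sum_x1/\lambda(x)$ by at most one. Order $\set X$ so that $\lambda$ is nondecreasing, and cut it into consecutive cells: the $j$-th cell has $\ell_j$ elements, where $\ell_j$ is the value of $\lambda$ at its first element (the last cell may be shorter). Let $f$ name the cell, so $L\le\lambda$. If there are $J$ cells and $j<J$, then the sum of $1/\lambda$ over the $j$-th cell is at least $\ell_j/\ell_{j+1}\ge1-\log(\ell_{j+1}/\ell_j)$. Summing over $j<J$ shows that $J-1-\log|\set X|$ is at most the modified sum.
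\end{proof}

\section{Distributed Task Encoding of Arbitrary Sources}
\label{sec:general}

Let $\set A_i$ consist of the $M_i$ most probable values of $\bX_i$, with ties broken arbitrarily and with $\set A_i=\set X_i^n$ if $M_i\ge|\set X_i|^n$. Restricting the sum in (\ref{eq:Lambda}) to the complements of these sets leads to
\begin{equation}
\tau_n\triangleq\max_S\min_{(q_i)_{i\in S}}\E\Biggl[\prod_{i\in S}\frac{\ind\{\bX_i\notin\set A_i\}}{(M_i\,q_i(\bX_i))^\rho}\Biggr]\le\max_S\frac{e^{\rho\Lambda_S(P_{\bX})}}{\prod_{i\in S}M_i^\rho}. \label{eq:tau}
\end{equation}

\begin{theorem}
\label{thm:general}
The following hold for every source and all positive rates.
\begin{enumerate}
\item[(a)] The rate tuple is achievable if and only if $\tau_n\to0$. Moreover, $\eps_n\ge(1-2^{-\rho})\tau_n$, while for large $n$ encoders with $3M_i$ labels can attain an excess of at most $C\tau_n$, where $C$ depends only on $m$ and $\rho$.
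\item[(b)] The interior of the region (\ref{eq:region}) is achievable, and its complement is not.
\item[(c)] Suppose that, for each $i$, $\Pr[\bX_i\in\set B_i]\to1$ for some sets $\set B_i$ of size $o(M_i)$. Then the rate tuple is achievable if and only if $nR_S-\Lambda_S(P_{\bX})\to\infty$ for all $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with the converses. Fix optimal encoders. By Lemma~\ref{lem:part}(a), there are PMFs $q_i$ with $(M_iq_i)^{-1}\le L_i$. For any $S$ and $j\in S$,
\begin{align}
\E\Biggl[\prod_{i\in S}\frac{\ind\{\bX_i\notin\set A_i\}}{(M_i\,q_i(\bX_i))^\rho}\Biggr]
&\le\E\bigl[L^\rho\,\ind\{\bX_j\notin\set A_j\}\bigr]\le\eps_n+\Pr[\bX_j\notin\set A_j]\\
&\le\eps_n+\Pr[L_j\ge2] \label{eq:g1}\\
&\le\eps_n+\eps_n/(2^\rho-1), \label{eq:g2}
\end{align}
where (\ref{eq:g1}) holds because at most $M_j$ sequences have $L_j=1$, and (\ref{eq:g2}) follows from Markov's inequality. This is the lower bound in (a). Without the indicators, the same PMFs show that $1+\eps_n$ is at least the right-hand side of (\ref{eq:tau}), which proves the converse in (b).

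For the converse in (c), choose PMFs $q_i\ge1/(2M_iL_i)+\ind_{\set B_i}/(2|\set B_i|)$. Then $(M_iq_i)^{-1}$ is at most $2L_i$ everywhere and at most $2|\set B_i|/M_i$ on $\set B_i$. For $j\in S$, therefore,
\begin{equation}
\frac{e^{\rho\Lambda_S(P_{\bX})}}{\prod_{i\in S}M_i^\rho}\le2^{m\rho}\Bigl(\eps_n+\Pr[\bX_j\notin\set B_j]+(1+\eps_n)(|\set B_j|/M_j)^\rho\Bigr),
\end{equation}
which tends to zero if $\eps_n$ does.

By (\ref{eq:tau}), the direct parts of (b) and (c) follow from that of (a). To prove the latter, let $q_i$ be the average, over all $S\ni i$, of the $i$-th PMF that attains the minimum in (\ref{eq:tau}) for $S$. If $M_i\ge|\set X_i|^n$, take $f_i$ one-to-one. Otherwise fix $\delta\in(0,1/5]$, let $\set A_i'$ contain the $\lceil4\delta M_i\rceil$ least probable elements of $\set A_i$, and put
\begin{equation}
\lambda_i=\begin{cases}1&\text{on }\set A_i\setminus\set A_i',\\2&\text{on }\set A_i',\\\lceil1/(\delta M_iq_i)\rceil&\text{outside }\set A_i.\end{cases}
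\end{equation}
Then $\sum1/\lambda_i\le(1-\delta)M_i$. For large $n$, we have $\Pr[\bX_i\in\set A_i']\le5\delta$, and Lemma~\ref{lem:part}(b) provides encoders with $L_i\le\lambda_i$. Since $\lceil\xi\rceil^\rho\le1+(2\xi)^\rho$, we have $L_i^\rho\le a_i+b_i$, where $a_i$ equals $2^\rho$ on $\set A_i'$ and one elsewhere, and $b_i\triangleq\ind\{\bX_i\notin\set A_i\}(2/(\delta M_iq_i))^\rho$. Expanding $\prod_i(a_i+b_i)$ yields
\begin{equation}
\eps_n\le2^{m\rho}\Bigl(5m\delta+\sum_S\E\Bigl[\prod_{i\in S}b_i\Bigr]\Bigr)\le C\bigl(\delta+\delta^{-m\rho}\tau_n\bigr), \label{eq:g3}
\end{equation}
where the last step holds because $q_i$ is at least $2^{-m}$ times each of the PMFs that were averaged. As $\delta$ is arbitrary, $\tau_n\to0$ implies $\eps_n\to0$. With $3M_i$ labels we may take $\delta=1$ and $\set A_i'=\emptyset$, and the first term in (\ref{eq:g3}) is then absent.
\end{proof}

\begin{remark}
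The hypothesis of (c) holds for a stationary ergodic source if each $R_i$ exceeds the entropy rate of the $i$-th component. Consider such rates and a stationary Markov source with positive transition probabilities. The law of $n+k$ symbols is then within a constant factor of the product of the laws of $n$ and of $k$ symbols. By Lemma~\ref{lem:tilt}, $\Lambda_S(P_{\bX})$ is additive in $n$ up to a bounded error, so it equals $n\bar\Lambda_S+O(1)$ for some $\bar\Lambda_S$. The rate tuple is thus achievable if and only if $R_S>\bar\Lambda_S$ for all $S$.
\end{remark}

\section{Dominant Distributions}
\label{sec:dominant}

In the rest of the paper the source is IID $P$, and every letter of every $\set X_i$ has positive probability. (Sequences containing other letters can be set aside with one label; cf.\ \cite[Section~V]{BLP}.) An encoder with $R_i\ge\log|\set X_i|$ can be taken one-to-one and then ignored, and one with $R_i=0$ multiplies $L$ by $|\set X_i|^n$. We therefore assume that $0<R_i<\log|\set X_i|$ for all $i$. We also relax (\ref{eq:enc}) to
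\begin{equation}
M_i=(c_i+o(1))\,e^{nR_i},\qquad c_i>0. \label{eq:budget}
\end{equation}
Define
\begin{equation}
\varphi(T)\triangleq\rho\sum_{i=1}^m\bigl(H(T_i)-R_i\bigr)^+-D(T\|P),\qquad S(T)\triangleq\{i:H(T_i)\ge R_i\}.
\end{equation}
By (\ref{eq:Omega}), $-\Omega$ is the maximum of $\varphi$ over the compact set $\{T:S(T)\ne\emptyset\}$. This set is nonempty because any one marginal $T_i$ can be made uniform. We call the maximizers \emph{dominant}.

\begin{lemma}
\label{lem:dom}
Each dominant $T$ has the same support as $P$ and is of one of the following two kinds.
\begin{enumerate}
\item[(I)] $H(T_i)>R_i$ for all $i\in S(T)$. In this case $T=T^{S(T)}$.
\item[(II)] $H(T_i)=R_i$ for all $i\in S(T)$. In this case $D(T\|P)=\Omega>0$, and there are numbers $s_i\ge\rho$ such that, on the support of $P$,
\begin{equation}
u(x)\triangleq\log\frac{T(x)}{P(x)}-\Omega=s_i\bigl(-\log T_i(x_i)-R_i\bigr),\qquad i\in S(T). \label{eq:u}
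\end{equation}
Under $T$, the function $u$ has mean zero and variance $\sigma^2>0$. Moreover, $\theta\triangleq\sum_{i\in S(T)}\rho/s_i\le1$.
\end{enumerate}
Each $i$ belongs to $S(T)$ for at most one $T$ of kind II. In particular, there are only finitely many dominant PMFs.
\end{lemma}

\begin{proof}
Let $S=S(T)$ and $S_+=\{i:H(T_i)>R_i\}$. For every $S'$ we have $\varphi\ge\varphi_{S'}-\rho R_{S'}$, with equality at $T$ if $S_+\subseteq S'\subseteq S$.

Suppose that $S_+\ne\emptyset$. Then $S(T')\ne\emptyset$ for all $T'$ near $T$. Hence $T$ is a local, and by concavity the global, maximizer of $\varphi_{S'}$ whenever $S_+\subseteq S'\subseteq S$. If some $j$ were in $S\setminus S_+$, then (\ref{eq:fixed}) for $S_+$ and for $S_+\cup\{j\}$ would force $T_j$ to be uniform on $\set X_j$, contradicting $H(T_j)=R_j<\log|\set X_j|$. So $T$ is of kind I.

Suppose that $S_+=\emptyset$, so $D(T\|P)=-\varphi(T)=\Omega$. For $i\in S$, the PMF $T$ maximizes the strictly concave function $\varphi_{\{i\}}$ subject to $H(T_i')\ge R_i$, and it is thus determined by $i$. The constraint can be met strictly, so there is a Lagrange multiplier $s_i-\rho\ge0$ for which $T$ maximizes $s_iH(T_i')-D(T'\|P)$ without constraint. By Lemma~\ref{lem:tilt} with $s_i$ in place of $\rho$, $T$ has the same support as $P$, and the two expressions in (\ref{eq:u}) differ by a constant. Both have mean zero under $T$, so they are equal. Since $T_i$ is not uniform, $u$ is not constant, whence $\sigma^2>0$ and $\Omega>0$.

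Finally, let $T^{(r)}$ be proportional to $Te^{ru}$. At $r=0$, the derivative of $D(T^{(r)}\|P)$ is $\sigma^2$, and by (\ref{eq:u}) that of $H(T_i^{(r)})$ is $\sigma^2/s_i>0$ for $i\in S$. For small $r>0$, therefore, $S(T^{(r)})=S$ and $\varphi(T^{(r)})=\varphi(T)+r\sigma^2(\theta-1)+o(r)$. Since $T$ is dominant, $\theta\le1$.
\end{proof}

We call a dominant PMF \emph{principal} if it is of kind I, or of kind II with $\theta=1$. We write $\E_T$ for expectation under $T^n$. If $T$ is of kind II, let $U$ be the sum of $u$ over the $n$ symbols of $\bx$. By (\ref{eq:u}), every encoder $i\in S(T)$ can compute $U$, and on the support of $P^n$,
\begin{equation}
P^n(\bx)=T^n(\bx)\,e^{-n\Omega-U},\qquad e^{nR_i}\,T_i^n(\bx_i)=e^{-U/s_i}. \label{eq:change}
\end{equation}
Consequently, for every $\lambda\colon\set X_i^n\to\mathbb N$,
\begin{equation}
e^{-nR_i}\sum_{\bx_i}\frac1{\lambda(\bx_i)}=\E_T\Bigl[\frac{e^{U/s_i}}{\lambda(\bX_i)}\Bigr]. \label{eq:labels}
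\end{equation}
Every principal $T$ satisfies
\begin{equation}
P^n(\bx)=e^{-n\Omega}\,T^n(\bx)\prod_{i\in S(T)}\bigl(e^{nR_i}\,T_i^n(\bx_i)\bigr)^\rho. \label{eq:principal}
\end{equation}
For kind I this follows from (\ref{eq:fixed}), and for kind II from (\ref{eq:change}) and $\theta=1$.

Let $\set N(T)$ be the set of all $\bx$ in the support of $P^n$ whose joint type is within $\ell_1$-distance $\eta$ of $T$. By continuity, we can fix $\eta,\gamma>0$ so small that the following hold.
\begin{enumerate}
\item[(N1)] Distinct dominant PMFs are more than $2\eta$ apart, and so are distinct $i$-th marginals of dominant PMFs.
\item[(N2)] If $T'$ is within $\eta$ of a dominant $T$, then $H(T_j')\le R_j-\gamma$ for all $j\notin S(T)$.
\item[(N3)] If, in addition, $T$ is of kind I, then $D(T'\|P)\ge\Omega+\gamma$ and $-\sum_{x_i}T_i'(x_i)\log T_i(x_i)\ge R_i+\gamma$ for all $i\in S(T)$.
\end{enumerate}
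We use the standard estimates for types \cite[Chapter~2]{CK}. In particular, $T^n(\set N(T))\to1$ exponentially fast. The next lemma shows that encoders need only be designed for these neighborhoods.

\begin{lemma}
\label{lem:local}
For each $n$, each dominant $T$, and each $i\in S(T)$, let $\lambda_{T,i}\colon\set X_i^n\to\mathbb N$ be given. Suppose that, for all $i$,
\begin{equation}
\limsup_{n\to\infty}\,e^{-nR_i}\sum_{\bx_i}\ \max_{T:\,i\in S(T)}\frac1{\lambda_{T,i}(\bx_i)}<c_i, \label{eq:feasible}
\end{equation}
where an empty maximum is zero. Then, for some $\gamma'>0$,
\begin{equation}
\eps_n\le\sum_{T\text{ dominant}}\E\Bigl[\ind_{\set N(T)}\Bigl(\prod_{i\in S(T)}\lambda_{T,i}^\rho-1\Bigr)\Bigr]+O\bigl(e^{-n(\Omega+\gamma')}\bigr). \label{eq:local}
\end{equation}
\end{lemma}

\begin{proof}
For $\bx_i$ of type $Q$, let $\lambda_i^0(\bx_i)\triangleq\lceil(n+1)^{|\set X_i|+1}e^{n(H(Q)-R_i)}\rceil$. Then $\sum1/\lambda_i^0\le e^{nR_i}/(n+1)$. For large $n$, Lemma~\ref{lem:part}(b) thus provides encoders with $M_i$ labels such that $L_i$ is at most $\lambda_i^0$ and at most every $\lambda_{T,i}$. On $\set N(T)$, (N2) gives $L_j=1$ for $j\notin S(T)$ and large $n$. This accounts for the sum in (\ref{eq:local}).

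By compactness, there is a $\gamma'>0$ such that every $T'$ at distance at least $\eta$ from all dominant PMFs satisfies either $H(T_i')\le R_i-\gamma'$ for all $i$, or $\varphi(T')\le-\Omega-2\gamma'$. In the first case, $L=1$ on the type class of $T'$ for large $n$. In the second, this class contributes at most a polynomial in $n$ times $e^{n\varphi(T')}$ to $\E[L^\rho]$. There are only polynomially many types.
\end{proof}

\section{Exact Asymptotics}
\label{sec:exact}

We first define the constants in (\ref{eq:intro}). Suppose that a principal PMF exists. Put $p_T=1$ if $T$ is of kind I and $p_T=1/2$ if it is of kind II. Let $\set Q_i$ be the set of marginals $T_i$ of the principal PMFs $T$ with $i\in S(T)$, and let
\begin{equation}
\Gamma\triangleq\min\sum_{T\text{ principal}}p_T^{\,1+\rho|S(T)|}\prod_{i\in S(T)}t_i(T_i)^{-\rho}, \label{eq:Gamma}
\end{equation}
where the minimum is over all $t_i\colon\set Q_i\to(0,\infty)$ with $\sum_{Q\in\set Q_i}t_i(Q)\le c_i$. The number $t_i(Q)$ is the share of labels that encoder $i$ spends on sequences of type close to $Q$.

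Suppose instead that no principal PMF exists, so all dominant PMFs are of kind II with $\theta<1$. Let $s$ be the smallest of all their numbers $s_i$, and let $\beta\triangleq s/(1+s)$. For each dominant $T$, define
\begin{equation}
G\triangleq\{i\in S(T):s_i=s\},\qquad B\triangleq\sigma\sqrt{2\pi n}.
\end{equation}
If the values of $u$ lie in a lattice $a+h\mathbb Z$, take $h>0$ as large as possible, and let $\nu_n$ assign mass $h$ to each point of $na-s\log B+h\mathbb Z$. Otherwise, let $\nu_n$ be the Lebesgue measure. Finally, let
\begin{align}
\psi(z)&\triangleq\min_{k\in\mathbb N^G}\Bigl\{\prod_{i\in G}k_i^\rho-1+\sum_{i\in G}\frac{z_i}{k_i}\Bigr\},\qquad z\in[0,\infty)^G, \label{eq:psi}\\
\Psi(\nu,c)&\triangleq\sup_{\mu\in[0,\infty)^G}\Bigl\{\int e^{-v}\,\psi(e^{v/\beta}\mu)\,\nu(dv)-\sum_{i\in G}c_i\mu_i\Bigr\}, \label{eq:Psi}\\
\Gamma_n&\triangleq\sum_{T\text{ dominant}}(2\pi\sigma^2)^{-(1+s)/2}\,\Psi(\nu_n,c),
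\end{align}
where $\sigma$, $\nu_n$, and $\Psi$ depend on $T$, and $\Psi\triangleq0$ if $G$ is empty.

\begin{theorem}
\label{thm:exact}
Let the source be IID $P$, let $0<R_i<\log|\set X_i|$ for all $i$, and let the numbers of labels satisfy (\ref{eq:budget}).
\begin{enumerate}
\item[(a)] If a principal PMF exists, then $\eps_n=(1+o(1))\,\Gamma\,e^{-n\Omega}$.
\item[(b)] Otherwise, $\eps_n=(1+o(1))\,\Gamma_n\,n^{-(1+s)/2}\,e^{-n\Omega}$, and $\Gamma_n$ is bounded away from zero and infinity.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
For the converse, fix optimal encoders. For $Q\in\set Q_i$, let $t_i(Q)$ be $e^{-nR_i}$ times the sum of $1/L_i(\bx_i)$ over all $\bx_i$ whose type is within $\eta$ of $Q$. By (N1) and Lemma~\ref{lem:part}(a),
\begin{equation}
\sum_{Q\in\set Q_i}t_i(Q)\le c_i+o(1). \label{eq:shares}
\end{equation}
For a principal $T$, let $\set E_T\triangleq\set N(T)$ if $T$ is of kind I, and let $\set E_T\triangleq\set N(T)\cap\{U>n^{1/4}\}$ if it is of kind II. Then $p\triangleq T^n(\set E_T)$ tends to $p_T$, by the central limit theorem in the second case. Also, $P^n(\set E_T)=o(e^{-n\Omega})$, by (N3) in the first case and by (\ref{eq:change}) in the second. With $Y_i\triangleq1/\bigl(e^{nR_i}T_i^n(\bX_i)L_i(\bX_i)\bigr)$,
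\begin{align}
e^{n\Omega}\,\E[\ind_{\set E_T}L^\rho]
&\ge\E_T\Bigl[\ind_{\set E_T}\prod_{i\in S(T)}Y_i^{-\rho}\Bigr] \label{eq:a1}\\
&\ge p\prod_{i\in S(T)}\bigl(\E_T[\ind_{\set E_T}Y_i]/p\bigr)^{-\rho} \label{eq:a2}\\
&\ge p^{1+\rho|S(T)|}\prod_{i\in S(T)}t_i(T_i)^{-\rho}, \label{eq:a3}
\end{align}
where (\ref{eq:a1}) follows from (\ref{eq:principal}); (\ref{eq:a2}) is Jensen's inequality for the convex function $\prod_iy_i^{-\rho}$; and (\ref{eq:a3}) holds because on $\set E_T$ the type of $\bX_i$ is within $\eta$ of $T_i$. The sets $\set E_T$ are disjoint and $L\ge1$, so $\eps_n\ge\sum_T\E[\ind_{\set E_T}(L^\rho-1)]$. By (\ref{eq:shares}), the $t_i$ become feasible in (\ref{eq:Gamma}) after multiplication by $1-o(1)$. Hence $\liminf e^{n\Omega}\eps_n\ge\Gamma$.

For the direct part, fix $\delta\in(0,1)$, and let $t_i$ now be $1-\delta$ times a minimizer in (\ref{eq:Gamma}). We apply Lemma~\ref{lem:local}. If $T$ is of kind I, take
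\begin{equation}
\lambda_{T,i}\triangleq\bigl\lceil1/\bigl(t_i(T_i)\,e^{nR_i}\,T_i^n\bigr)\bigr\rceil.
\end{equation}
This function depends on $T$ only through $T_i$, and $e^{-nR_i}\sum1/\lambda_{T,i}\le t_i(T_i)$. By (N3), $e^{nR_i}T_i^n\le e^{-n\gamma}$ on $\set N(T)$, so rounding up costs only a factor $1+o(1)$ there. By (\ref{eq:principal}), the term of $T$ in (\ref{eq:local}) is therefore at most $(1+o(1))\,e^{-n\Omega}\prod_{i\in S(T)}t_i(T_i)^{-\rho}$.

If $T$ is of kind II, put $b_i\triangleq2t_i(T_i)$ if $\theta=1$ and $b_i\triangleq\delta c_i$ if $\theta<1$. Take
\begin{equation}
\lambda_{T,i}\triangleq\begin{cases}1&\text{if }U\le0,\\\lceil e^{U/s_i}/b_i\rceil&\text{if }U>0.\end{cases}
\end{equation}
Under $T^n$, the probability of $U>0$ tends to $1/2$, and $|U|\to\infty$ in probability. Hence (\ref{eq:labels}) gives $e^{-nR_i}\sum1/\lambda_{T,i}\le b_i/2+o(1)$. By (\ref{eq:change}), $e^{n\Omega}$ times the term of $T$ in (\ref{eq:local}) is at most
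\begin{equation}
\E_T\Bigl[\ind\{U>0\}\,e^{-(1-\theta)U}\prod_{i\in S(T)}\bigl(b_i^{-1}+e^{-U/s_i}\bigr)^\rho\Bigr].
\end{equation}
This tends to $\frac12\prod_{i\in S(T)}(2t_i(T_i))^{-\rho}$ if $\theta=1$, and to zero if $\theta<1$.

Each $i$ belongs to $S(T)$ for at most one $T$ of kind II, and the entropy of that $T_i$ distinguishes it from the members of $\set Q_i$ that stem from kind I. The left-hand side of (\ref{eq:feasible}) is thus at most $(1-\delta)c_i+\delta c_i/2<c_i$. Lemma~\ref{lem:local} yields $\limsup e^{n\Omega}\eps_n\le(1-\delta)^{-m\rho}\,\Gamma$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of (b)]
Fix a dominant $T$, let $V\triangleq U-s\log B$, and let $\nut_n$ be $B$ times the distribution of $V$ under $T^n$. By (\ref{eq:change}) and (\ref{eq:labels}), for every function $F$ of $\bX$, every $i\in S(T)$, and every $\lambda$,
\begin{align}
\E[F]&=e^{-n\Omega}B^{-1-s}\cdot B\,\E_T[e^{-V}F], \label{eq:b1}\\
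e^{-nR_i}\sum_{\bx_i}1/\lambda(\bx_i)&=B^{s/s_i-1}\cdot B\,\E_T[e^{V/s_i}/\lambda(\bX_i)]. \label{eq:b2}
\end{align}
We use two classical facts about the sum $U$ under $T^n$ \cite[Sections~3.4 and~3.5]{Durrett}. By the Berry--Esseen theorem, $\nut_n([v,v+1])\le C$ for all $v$; the same bound clearly holds for $\nu_n$. By the local limit theorem, the following hold uniformly over $|y|\le n^{1/4}$: in the nonlattice case, $B\Pr[y<U\le y+\ell]\to\ell$ for each $\ell>0$; and in the lattice case, $B\Pr[U=y]\to h$ for $y\in na+h\mathbb Z$.

We begin with some properties of $\Psi$ for $g\triangleq|G|\ge1$. Write $|z|\triangleq\sum_iz_i$ and $\alpha\triangleq g\rho/(1+g\rho)$. Since $g\rho/s\le\theta<1$, we have $\alpha<\beta$. Choosing $k_i=1$ in (\ref{eq:psi}) gives $\psi(z)\le|z|$, and for $|z|\ge1$ the choice $k_i=\lceil|z|^{1-\alpha}\rceil$ gives $\psi(z)\le C|z|^\alpha$. Thus
\begin{equation}
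0\le e^{-v}\psi(e^{v/\beta}\mu)\le\min\bigl\{|\mu|\,e^{v/s},\ C|\mu|^\alpha e^{-(1-\alpha/\beta)v}\bigr\}. \label{eq:dom}
\end{equation}
Splitting the integral in (\ref{eq:Psi}) at $v=-\beta\log|\mu|$ shows that it is at most $C|\mu|^\beta$, both for $\nu_n$ and for $\nut_n$. As $\beta<1$, the supremum is bounded and may be restricted to a bounded set of $\mu$ that does not depend on $n$, even if $c$ is replaced by $(1-\delta)c$ with $0\le\delta\le1/2$. On this set the integrands are equicontinuous on compact intervals, because $\psi$ is Lipschitz, and they have uniformly exponential tails by (\ref{eq:dom}). The two classical facts therefore imply that
\begin{equation}
\Psi(\nut_n,c)=\Psi(\nu_n,c)+o(1). \label{eq:llt}
\end{equation}
The restriction on $\mu$ also gives
\begin{equation}
\Psi(\nut_n,(1-\delta)c)\le\Psi(\nut_n,c)+C\delta. \label{eq:lip}
\end{equation}
Next, $\psi(z)=|z|$ whenever $|z|\le2^\rho-1$. For $\mu=(\mu_0,\dots,\mu_0)$, the integral in (\ref{eq:Psi}) is thus at least $g\mu_0\int_{v\le w}e^{v/s}\nu_n(dv)$, where $w\to\infty$ as $\mu_0\to0$. A small fixed $\mu_0$ shows that $\Psi(\nu_n,c)$ is bounded away from zero. Since $G$ is nonempty for at least one $T$, the claim about $\Gamma_n$ follows.

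For the converse, fix optimal encoders, a dominant $T$ with $G\ne\emptyset$, and $\mu$ in the bounded set above. Then, uniformly in $\mu$,
\begin{align}
B\,\E_T\bigl[\ind_{\set N(T)}e^{-V}(L^\rho-1)\bigr]
&\ge B\,\E_T\Bigl[\ind_{\set N(T)}e^{-V}\Bigl(L^\rho-1+\sum_{i\in G}\frac{\mu_ie^{V/\beta}}{L_i}\Bigr)\Bigr]-\sum_{i\in G}c_i\mu_i-o(1) \label{eq:b3}\\
&\ge B\,\E_T\bigl[\ind_{\set N(T)}e^{-V}\psi(e^{V/\beta}\mu)\bigr]-\sum_{i\in G}c_i\mu_i-o(1) \label{eq:b4}\\
&=\int e^{-v}\psi(e^{v/\beta}\mu)\,\nut_n(dv)-\sum_{i\in G}c_i\mu_i-o(1), \label{eq:b5}
\end{align}
where (\ref{eq:b3}) follows from (\ref{eq:b2}), Lemma~\ref{lem:part}(a), and $1/\beta-1=1/s$; (\ref{eq:b4}) follows from (\ref{eq:psi}); and (\ref{eq:b5}) holds because the integrand is bounded and $1-T^n(\set N(T))$ is exponentially small. We maximize over $\mu$, apply (\ref{eq:b1}) and (\ref{eq:llt}), and sum over the disjoint sets $\set N(T)$. This proves the lower bound on $\eps_n$.

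For the direct part, fix $\delta\in(0,1/2)$. The sets $S(T)$ are disjoint, so we may treat each dominant $T$ separately. Choose $\kappa>1$ with $\kappa\theta<1$ and a large constant $v_0>0$. For $i\in S(T)$, let
\begin{equation}
\lambda_{T,i}\triangleq\lceil e^{\kappa V/s_i}\rceil\qquad\text{if }V>v_0.
\end{equation}
For this range of $V$ we have
\begin{align}
B\,\E_T\bigl[\ind\{V>v_0\}\,e^{V/s_i}/\lambda_{T,i}\bigr]&\le Ce^{-(\kappa-1)v_0/s_i}\le\delta c_i/4, \label{eq:t1}\\
B\,\E_T\Bigl[\ind\{V>v_0\}\,e^{-V}\prod_{i\in S(T)}\lambda_{T,i}^\rho\Bigr]&\le Ce^{-(1-\kappa\theta)v_0}\le\delta, \label{eq:t2}
\end{align}
where the second inequality in each line holds if $v_0$ is large enough. If $V\le v_0$ and $i\notin G$, let $\lambda_{T,i}\triangleq1$. For such $i$ we have $s_i>s$, so (\ref{eq:b2}) tends to zero, and (\ref{eq:feasible}) holds.

It remains to define $\lambda_{T,i}$ for $i\in G$ and $V\le v_0$. For each $v$ in the finite support of $\nut_n$, choose a finitely supported PMF $\pi_v$ on $\mathbb N^G$, with the aim of minimizing
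\begin{equation}
\int e^{-v}\,\E_{k\sim\pi_v}\Bigl[\prod_{i\in G}k_i^\rho-1\Bigr]\nut_n(dv)\quad\text{subject to}\quad\int e^{v/s}\,\E_{k\sim\pi_v}[1/k_i]\,\nut_n(dv)\le(1-\delta)c_i,\quad i\in G. \label{eq:lp}
\end{equation}
This is a linear problem on a convex set, and its finitely many constraints are met strictly by large $k$. Its infimum therefore equals the value of its Lagrange dual \cite[Section~8.6]{Luenberger}, which is $\Psi(\nut_n,(1-\delta)c)$. By (\ref{eq:llt}) and (\ref{eq:lip}), for large $n$ there is a feasible choice whose objective is at most $\Psi(\nu_n,c)+C\delta$.

The encoders in $G$ must draw $k$ from $\pi_V$ jointly, and they can do so without communicating. By (\ref{eq:u}), each of them knows the sequence $\mathbf u$ of the $n$ values of $u$, which determines $V$. For each possible $\mathbf u$ with $V\le v_0$, draw $k(\mathbf u)$ independently from $\pi_V$, and let $\lambda_{T,i}\triangleq k_i(\mathbf u)$. Then
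\begin{equation}
B\,\E_T\bigl[\ind\{V\le v_0\}\,e^{V/s}/\lambda_{T,i}\bigr] \label{eq:rand}
\end{equation}
is a sum of independent terms, one for each $\mathbf u$, and its mean is at most $(1-\delta)c_i$. Since $u$ is not constant, the terms are uniformly exponentially small, so the variance tends to zero. With probability tending to one, (\ref{eq:rand}) is thus at most $(1-\delta/2)c_i$ for all $i\in G$. By Markov's inequality, with probability at least $\delta/(1+\delta)$,
\begin{equation}
B\,\E_T\Bigl[\ind\{V\le v_0\}\,e^{-V}\Bigl(\prod_{i\in G}\lambda_{T,i}^\rho-1\Bigr)\Bigr]\le(1+\delta)\bigl(\Psi(\nu_n,c)+C\delta\bigr). \label{eq:markov}
\end{equation}
For large $n$, fix a realization with both properties. Together with (\ref{eq:b2}) and (\ref{eq:t1}), the first gives (\ref{eq:feasible}) for $i\in G$. By (\ref{eq:b1}), (\ref{eq:t2}), and (\ref{eq:markov}), the term of $T$ in (\ref{eq:local}) is at most $e^{-n\Omega}B^{-1-s}(\Psi(\nu_n,c)+C\delta)$, with $C$ independent of $\delta$. If $G$ is empty, this bound follows from (\ref{eq:t2}) alone. Lemma~\ref{lem:local} now gives $\eps_n\le(\Gamma_n+C\delta)\,n^{-(1+s)/2}e^{-n\Omega}$ for large $n$, and we let $\delta\to0$.
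\end{proof}

\begin{remark}
By (\ref{eq:u}), $|S(T)|\ge2$ is possible for kind II only if two components of the source have a nontrivial common part. If $G=\{i\}$ and $u$ is nonlattice, then $\Psi$ has a closed form. The numbers $z_k\triangleq k(k+1)((k+1)^\rho-k^\rho)$ increase with $k$, so $\psi(z)=\sum_{k\ge1}\min\{z,z_k\}/(k(k+1))$. Integrating term by term and maximizing over $\mu$ yields
\begin{equation}
\Psi=\Bigl(\frac s{c_i}\Bigr)^{s}\Biggl(\sum_{k\ge1}\frac{z_k^{1/(1+s)}}{k(k+1)}\Biggr)^{1+s}.
\end{equation}
\end{remark}

\section{On the Boundary of the Region}
\label{sec:boundary}

\begin{corollary}
\label{cor:boundary}
In the setting of Theorem~\ref{thm:exact}, let $c_i=1$ for all $i$, and let $\Delta\triangleq\max_S(\Lambda_S(P)-R_S)$. If $\Delta<0$, then $\eps_n\to0$. If $\Delta\ge0$, then $\eps_n=(1+o(1))\,\Gamma\,e^{n\rho\Delta}$, where
\begin{equation}
\Gamma=\min\sum_{S:\,\Lambda_S(P)-R_S=\Delta}\ \prod_{i\in S}t_i(T_i^S)^{-\rho}\ge1, \label{eq:GammaB}
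\end{equation}
with the minimum as in (\ref{eq:Gamma}). In particular, (\ref{eq:open}) is necessary and sufficient for achievability, and on the boundary the least moment tends to $1+\Gamma\ge2$.
\end{corollary}

\begin{proof}
If $S(T)\ne\emptyset$, then $\varphi(T)=\varphi_{S(T)}(T)-\rho R_{S(T)}\le\rho\Delta$ by Lemma~\ref{lem:tilt}. So $\Omega\ge-\rho\Delta$, which settles the case $\Delta<0$. Now let $\Delta\ge0$, and let $S$ attain the maximum. From $\varphi_S(T^S)-\rho R_S=\rho\Delta\ge0$ we get $S(T^S)\ne\emptyset$ and $\varphi(T^S)\ge\rho\Delta$. Hence $\Omega=-\rho\Delta\le0$, the PMF $T^S$ is dominant, and by Lemma~\ref{lem:dom} all dominant PMFs are of kind I. The equality $\varphi(T^S)=\varphi_S(T^S)-\rho R_S$ then forces $S(T^S)=S$. Conversely, for every dominant $T$, the set $S(T)$ attains the maximum and $T=T^{S(T)}$. Thus (\ref{eq:Gamma}) reduces to (\ref{eq:GammaB}), in which every term is at least one.
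\end{proof}

Consider the boundary for two encoders. If a single constraint is tight, the limit of the least moment is $2$. If exactly the two individual constraints are tight, it is $3$. If exactly the constraints on $R_1$ and on $R_1+R_2$ are tight, the answer depends on whether the first marginals of $T^{\{1\}}$ and $T^{\{1,2\}}$ agree. If they do, the same labels serve both constraints, and the limit is $3$. If they do not, Encoder~1 must split its labels, and the limit is
\begin{equation}
1+\min_{0<t<1}\bigl\{t^{-\rho}+(1-t)^{-\rho}\bigr\}=1+2^{1+\rho}. \label{eq:corner}
\end{equation}
For independent sources, all three constraints are tight at the corner, no splitting is needed, and the limit is $4$.

As an example of (\ref{eq:corner}), let both components equal the same Bernoulli random variable $X$ with a small positive parameter. Then $\Lambda_{\{i\}}=H_{1/(1+\rho)}(X)$ and $\Lambda_{\{1,2\}}=2H_{1/(1+2\rho)}(X)$. The corner with $R_1=\Lambda_{\{1\}}$ has $\Lambda_{\{2\}}<R_2<\log2$. The two marginals are proportional to $P_X^{1/(1+\rho)}$ and $P_X^{1/(1+2\rho)}$, so they differ. For $\rho=1$, the limit is therefore $5$.

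Two questions are not settled here. For sources with memory, we have the criterion of Theorem~\ref{thm:general} but no exact asymptotics. We also do not treat the smaller list of \cite[Section~V]{BLP}, which omits tuples of probability zero. If $P$ has no zeros, the two lists coincide, and Theorem~\ref{thm:exact} applies to both.

\end{document}
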